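\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Dc{\mathcal D}
\def\Lc{\mathcal L}
\def\Rc{\mathcal R}
\def\Vc{\mathcal V}
\def\xb{\mathbf x}
\def\eps{\varepsilon}
\def\pos#1{\left(#1\right)_+}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Tr}{Tr}

\title{The exact rate of the face-lifting scheme for BSDEs with a convex constraint on the gains-process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A backward stochastic differential equation whose gains-process is constrained by a compact convex set $K\ni0$ can be approximated by face-lifting on a time grid of mesh $h$. We determine the worst-case error of this scheme over Lipschitz data, for every $K$ and in every dimension. If the origin is interior to $K$, the error is of exact order $h+\rho_K(\sqrt h)$, where $\rho_K$ is the modulus of smoothness of the support function of $K$. The order is thus $1$ for balls and, in dimension at least two, $\frac12$ for polytopes, and all intermediate orders occur. For $C^{1,1}$ data it is $1$ whatever the shape of $K$. If the origin lies on the boundary of $K$, the exact order is $\frac12$. The driver need not be convex. We also obtain error bounds for both components of the corresponding Euler scheme.
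\end{abstract}

\noindent\textbf{MSC Classification (2020)}: 60H10, 60H35, 65C30, 93E20.

\section{Introduction}

We study the time discretization of the minimal super-solution $(Y,Z)$ of
\begin{equation}\label{eq:bsde}
Y_t=g(X_T)+\int_t^Tf_s(X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s+\mathcal K_T-\mathcal K_t,
\end{equation}
in which $\mathcal K$ is non-decreasing, under the constraint
\begin{equation}\label{eq:constraint}
Z\in\sigma(X)^\top K\qquad dt\otimes d\mathbb P\text{-a.e.}
\end{equation}
Here $X$ is a diffusion with volatility $\sigma$ and $K\subset\R^d$ is convex. This is the equation of super-replication under portfolio constraints, see \cite{CKS,Peng}.

Without the constraint, the Euler scheme has strong order $\frac12$ for Lipschitz data \cite{BT,Zhang}. With it, one can penalize, but the Lipschitz constants of the resulting drivers explode. Bouchard, Elie and Moreau \cite{BEM} pointed to the lack of numerical schemes for \eqref{eq:bsde}--\eqref{eq:constraint}, and opened another route. They proved that $Y_t=u(t,X_t)$, where $u$ is Lipschitz in space, $\frac12$-H\"older in time, and invariant under the face-lift
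\[
F\varphi(x):=\sup_{\xi\in\R^d}\big(\varphi(x+\xi)-\delta(\xi)\big),\qquad\delta(\xi):=\sup_{p\in K}p\cdot\xi,
\]
an operator which originates in \cite{BCS}. On this basis, Kharroubi, Lim and Warin \cite{KLW} proposed to solve the unconstrained equation between the points of a grid and to apply $F$ at these points. They showed that this scheme converges. Their argument rests on monotone limits and viscosity solutions, and gives no rate. We are not aware of an earlier rate for this problem.

The standard tool for such error bounds is Krylov's method of shaking and mollifying. For piecewise constant controls it gives the order $\frac16$ in \cite{Krylov} and $\frac14$ in \cite{JPR}; see \cite{KLP} for BSDEs with constrained jumps. In that form it relies on the convexity of the equation, which we do not assume. It also ignores the geometry of $K$, and this geometry turns out to decide the answer. We prove that the worst-case error on a grid of mesh $h$ is of exact order
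\begin{equation}\label{eq:eps}
\eps_K(h):=\begin{cases}h+\rho_K(\sqrt h)&\text{if }0\in\inte K,\\ \sqrt h&\text{if }0\in\partial K,\end{cases}
\end{equation}
where
\[
\rho_K(t):=\sup\big\{\delta(\xi+\zeta)+\delta(\xi-\zeta)-2\delta(\xi):\ |\xi|=1,\ |\zeta|\le t\big\}
\]
is the modulus of smoothness of Banach space theory \cite{Lin}, applied to $\delta$. For a ball, the scheme is of first order although the data are merely Lipschitz.

Our main idea is to estimate how far the scheme violates the constraint, in place of its truncation error. Between two face-lifts, the gradient of the approximation leaves $K$ by at most $C(h+\rho_K(\sqrt h))$. This is a quantitative counterpart of the question solved in \cite{CEK}, namely when a linear pricing semigroup preserves the constraint exactly. Each face-lift removes the violation, so that it does not accumulate. If $0\in\inte K$, a single multiplication by a constant close to $1$ then restores the constraint on the whole of $[0,T]$.

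This argument is not available when $0\in\partial K$, and it does not suffice for the Euler scheme. For these cases we show that a discrete-time super-solution with step $\tau$ is, up to $C\sqrt\tau$, above a classical one with the same gradient constraint. We mollify a squared shortfall, which satisfies linear inequalities even when $f$ is not convex, by a positive band-limited kernel, and we take a level set of the result.

The results are stated in Section \ref{sec:main}. The violation of the constraint is estimated in Section \ref{sec:violation}, and the upper bounds are deduced in Section \ref{sec:super}. Section \ref{sec:lower} contains the matching lower bounds, and Section \ref{sec:ext} some comments. Four technical lemmas are proved in the Appendix.

\medskip
\noindent\textbf{Notations:} $W$ is a $d$-dimensional Brownian motion on $[0,T]$, with its augmented filtration, and $\E_t$ is the conditional expectation at time $t$. We write $a_\pm$ for the positive and negative parts of $a$, $\|\cdot\|_\infty$ for the supremum norm and $\|\cdot\|_2$ for the norm of $L^2(\mathbb P)$. Positive constants denoted by $C$ or $c$ depend only on $T$, $d$ and the bound $L$ introduced below. Those denoted by $C_K$ may also depend on $K$. None of them depends on the time steps.

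\section{Main convergence results}\label{sec:main}

Let $K\subset\R^d$ be compact and convex, with $0\in K$. Then $\delta$ is non-negative and sublinear. Hence $F$ is monotone, $F\varphi\ge\varphi$, $F\circ F=F$, and $F$ increases neither the supremum norm nor the Lipschitz constant. The identity $F\varphi=\varphi$ means that $\varphi(\cdot+\xi)-\varphi\le\delta(\xi)$ for all $\xi$. For a Lipschitz function, this amounts to $D\varphi\in K$ a.e.

For $L\ge1$, let $\Dc_L$ be the set of data $(b,\sigma,f,g)$ such that
\begin{gather*}
|b|+|\sigma|+|\sigma^{-1}|\le L,\qquad|f(\cdot,0,0)|\le L,\qquad|g|\le L,\\
|(b,\sigma)_t(x)-(b,\sigma)_{t'}(x')|\le L\big(|t-t'|^{1/2}+|x-x'|\big),\\
|f_t(x,y,z)-f_{t'}(x',y',z')|\le L\big(|t-t'|^{1/2}+|x-x'|+|y-y'|+|z-z'|\big),
\end{gather*}
$g$ is lower-semicontinuous and $\hat g:=Fg$ is $L$-Lipschitz. These are the conditions of \cite{BEM} for a constant constraint set, with the usual time regularity added. We call the data \emph{regular} if, moreover, $b,\sigma,f$ are $L$-Lipschitz in time, and $Db$, $D\sigma$, $D\hat g$, $D_{(x,y,z)}f$ exist and are $L$-Lipschitz in the variables other than time.

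Let $X^{t,x}$ solve $dX_s=b_s(X_s)ds+\sigma_s(X_s)dW_s$ with $X_t=x$, and let $\Lc$ be its generator. By \cite[Theorem 4.2]{Peng}, \eqref{eq:bsde}--\eqref{eq:constraint} has a minimal super-solution $(Y^{t,x},Z^{t,x})$ among square integrable ones. Set $u(t,x):=Y^{t,x}_t$ for $t<T$, and $u(T,\cdot):=\hat g$. We take the following from \cite[Theorem 2.1]{BEM}, see also \cite[Section 2.2]{KLW}: $|u|\le C$, $u$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$ on $[0,T]\times\R^d$ with constant $C_K$, $Y^{t,x}_s=u(s,X^{t,x}_s)$ for $s<T$, and $Fu(t)=u(t)$ for all $t$.

Let $S_{t,s}\varphi(x)$ be the value at time $t$ of the unconstrained BSDE with driver $f(X^{t,x},\cdot)$ and terminal condition $\varphi(X^{t,x}_s)$ at time $s$. By the above and the comparison theorem,
\begin{equation}\label{eq:usuper}
u(t)=Fu(t)\ge S_{t,s}u(s),\qquad t\le s\le T.
\end{equation}
Let $h:=T/N$ and $t_i:=ih$. The scheme of \cite{KLW} is given by $v^h(T):=\hat g$ and
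\[
v^h(t):=S_{t,t_{i+1}}v^h(t_{i+1})\ \text{ for }t_i<t<t_{i+1},\qquad v^h(t_i):=FS_{t_i,t_{i+1}}v^h(t_{i+1}).
\]

\begin{theorem}\label{thm:main}
For data in $\Dc_L$, the following bounds hold on $[0,T]\times\R^d$.
\begin{enumerate}[\rm(a)]
\item For every $K$, $\ 0\le u-v^h\le C\sqrt h$.
\item If $0\in\inte K$, then $u-v^h\le C_K\big(h+\rho_K(\sqrt h)\big)$.
\item If $0\in\inte K$, and either the data are regular or $\sigma$ does not depend on $x$, then $u-v^h\le C_Kh$.
\end{enumerate}
They are optimal:
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{3}
\item For every $K$ there are $L,c_K>0$ such that, for all small $h$,
\[
\sup_{(b,\sigma,f,g)\in\Dc_L}\|u-v^h\|_\infty\ge c_K\,\eps_K(h).
\]
If $0\in\inte K$, the supremum over regular data with $\sigma=I$ is at least $c_Kh$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $0\in\inte K$ and $d\ge2$. If $\delta$ is $C^{1,1}$ near the unit sphere, as for an ellipsoid, then $\eps_K(h)\asymp h$. If $\partial K$ contains a segment, then $\delta$ has a corner and $\eps_K(h)\asymp\sqrt h$. Otherwise $\delta$ is $C^1$ away from $0$ and $\eps_K(h)=o(\sqrt h)$. For the unit ball of $\ell^q$, $2\le q<\infty$, $\delta$ is the $\ell^p$ norm with $p=q/(q-1)$, $\rho_K(t)\asymp t^p$ for small $t$, and the order is $q/(2q-2)$. For $d=1$, the order is $1$ as soon as $0\in\inte K$.
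\end{remark}

To obtain a full time discretization, fix $m\ge1$ and set $k:=h/m$, $n:=Nm$, $s_j:=jk$ and $\Delta W_j:=W_{s_{j+1}}-W_{s_j}$. The explicit Euler operator is
\[
\bar S_j\varphi(x):=\E[\varphi(\bar X^x)]+k\,f_{s_j}\Big(x,\E[\varphi(\bar X^x)],k^{-1}\E[\varphi(\bar X^x)\Delta W_j]\Big),
\]
where $\bar X^x:=x+b_{s_j}(x)k+\sigma_{s_j}(x)\Delta W_j$. Set $\bar v_n:=\hat g$, $\bar v_j:=F\bar S_j\bar v_{j+1}$ if $m$ divides $j$, and $\bar v_j:=\bar S_j\bar v_{j+1}$ otherwise. Given $x\in\R^d$, let $(\bar X_j)$ be the Euler chain started from $x$, and set
\[
\bar Y_j:=\bar v_j(\bar X_j),\qquad\bar Z_j:=k^{-1}\E_{s_j}[\bar Y_{j+1}\Delta W_j].
\]

\begin{theorem}\label{thm:euler}
For data in $\Dc_L$:
\begin{enumerate}[\rm(a)]
\item $\max_j\|u(s_j)-\bar v_j\|_\infty\le\min\big\{C\sqrt h,\ C_K(\eps_K(h)+\sqrt k)\big\}$.
\item If $k\le h^2$, then
\[
\Big\|\max_{j<n}|Y^{0,x}_{s_j}-\bar Y_j|\Big\|_2+\sum_{j<n}\E\int_{s_j}^{s_{j+1}}|Z^{0,x}_s-\bar Z_j|^2ds\le C_K\,\eps_K(h).
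\]
\end{enumerate}
\end{theorem}

In particular, $n$ Euler steps, each followed by a face-lift, give the value up to $Cn^{-1/2}$ for every $K$. For an ellipsoid containing $0$ in its interior, about $\sqrt n$ face-lifts are enough for the same order of accuracy.

Parts (a)--(c) of Theorem \ref{thm:main} are obtained in Section \ref{sec:upper} from Propositions \ref{prop:violation}, \ref{prop:regular} and \ref{prop:smooth}. Theorem \ref{thm:euler} is completed in Section \ref{sec:euler}, and Theorem \ref{thm:main}(d) is proved in Section \ref{sec:lower}.

\section{Estimates on the violation of the constraint}\label{sec:violation}

We treat the two schemes together. The pair $(\Rc_j,v_j)$ stands either for $(S_{s_j,s_{j+1}},v^h(s_j))$, in which case $m$ is arbitrary, or for $(\bar S_j,\bar v_j)$. Accordingly, $X^x$ stands for $X^{s_j,x}_{s_{j+1}}$ or for $\bar X^x$. In both cases $v_j\ge\Rc_jv_{j+1}$, with equality unless $m$ divides $j$, and $\E|X^{x'}-X^x|^2\le(1+Ck)|x'-x|^2$.

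\subsection{One-step estimates}

\begin{lemma}\label{lem:step}
There is $\Lambda\ge1$, depending only on $(L,T,d)$, such that each $v_j$ is bounded by $\Lambda$ and $\Lambda$-Lipschitz. If $\varphi$ has these two properties, then
\begin{equation}\label{eq:two}
\pos{\Rc_j\varphi(x')-\Rc_j\varphi(x)}^2\le(1+Ck)\,\E\pos{\varphi(X^{x'})-\varphi(X^x)}^2+Ck|x'-x|^2.
\end{equation}
Moreover, for $y\in\R$ and $(a,q)\in\R\times\R^d$ bounded in terms of $(L,T,d)$,
\begin{multline}\label{eq:short}
\pos{y-\Rc_j\varphi(x)}^2\le(1+Ck)\,\E\pos{y-ak+q\cdot\Delta W_j-\varphi(X^x)}^2\\+Ck\big(k+|a-f_{s_j}(x,y,q)|^2\big).
\end{multline}
\end{lemma}

\begin{proof}
The Euler operator is not monotone, but its defect is negligible. For $G\in L^2$, set $\mathcal E[G]:=\E G+kf_{s_j}(x,\E G,k^{-1}\E[G\Delta W_j])$. Linearizing $f$ gives $\mathcal E[G]-\mathcal E[G']=\E[\Gamma(G-G')]$, where $\Gamma=1+\alpha k+\beta\cdot\Delta W_j$ and $|\alpha|,|\beta|\le L$. Since $\|\Gamma\|_2\le1+Ck$ and $\Gamma_-\le|\Gamma-1|^4$,
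\begin{equation}\label{eq:mono}
\mathcal E[G]-\mathcal E[G']\le(1+Ck)\|(G-G')_+\|_2+Ck^2\|(G-G')_-\|_2.
\end{equation}
We square such inequalities by means of $(A+kB)^2\le(1+k)(A^2+kB^2)$.

Let $\varphi$ be bounded and $\lambda$-Lipschitz. Then \eqref{eq:two} holds with its last term multiplied by $1+\lambda^2$. This follows from Lemma \ref{lem:stab} for $S$, and from \eqref{eq:mono} with $G=\varphi(X^{x'})$ and $G'=\varphi(X^x)$ for $\bar S$. The Lipschitz constants of the $v_j$ therefore satisfy $\lambda_j^2\le(1+Ck)\lambda_{j+1}^2+Ck$. Also $\|\Rc_j\varphi\|_\infty\le(1+Ck)\|\varphi\|_\infty+Ck(1+\lambda)$. This gives $\Lambda$ and \eqref{eq:two}.

For $S$, \eqref{eq:short} is Lemma \ref{lem:stab} with $Y^1_s=y-a(s-s_j)+q\cdot(W_s-W_{s_j})$. For $\bar S$, take $G=y-ak+q\cdot\Delta W_j$ and $G'=\varphi(X^x)$ in \eqref{eq:mono}, and note that $\mathcal E[G]\ge y-k|a-f_{s_j}(x,y,q)|-Ck^2$. We may assume that $y\ge\Rc_j\varphi(x)\ge-C$, and then $\|(G-G')_-\|_2\le C$.
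\end{proof}

\subsection{The modulus of smoothness}

In the rest of this section $0\in\inte K$, so that $r|\xi|\le\delta(\xi)\le\bar r|\xi|$ for some $0<r\le\bar r$. We look for a small $\eta$ such that
\begin{equation}\label{eq:viol}
v_j(x+\xi)-v_j(x)\le(1+\eta)\,\delta(\xi)\qquad\text{for all }j,x,\xi.
\end{equation}
At the times $t_i$ this holds with $\eta=0$. Let $t_i<s_j<t_{i+1}$, and let $\varphi=F\varphi$ be the value of the scheme at $t_{i+1}$. Let $X$ and $X'$ be the positions at $t_{i+1}$ of the diffusion, or of the Euler chain, started at $s_j$ from $x$ and $x+\xi$. Iterating \eqref{eq:two} gives
\begin{equation}\label{eq:iter}
\pos{v_j(x+\xi)-v_j(x)}^2\le(1+Ch)\,\E\pos{\varphi(X')-\varphi(X)}^2+Ch|\xi|^2.
\end{equation}
The displacement $\zeta:=X'-X-\xi$ is the sum of a time integral and a stochastic integral, with integrands bounded by $C|\xi|$ in $L^2$. Hence
\begin{equation}\label{eq:zeta}
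|\E\zeta|\le Ch|\xi|,\qquad\E|\zeta|^2\le Ch|\xi|^2.
\end{equation}

\begin{proposition}\label{prop:violation}
For both schemes, \eqref{eq:viol} holds with $\eta=C_K\eps_K(h)$. If $\sigma$ does not depend on $x$, it holds with $\eta=C_Kh$.
\end{proposition}

\begin{proof}
We argue as for martingales in uniformly smooth spaces \cite{Pisier}. Let $\xi\ne0$ and choose $p\in K$ with $\delta(\xi)=p\cdot\xi$. Since $\delta(\xi-\zeta)\ge\delta(\xi)-p\cdot\zeta$,
\[
\delta(\xi+\zeta)-\delta(\xi)\le p\cdot\zeta+|\xi|\,\rho_K(|\zeta|/|\xi|).
\]
By \eqref{eq:zeta} and Lemma \ref{lem:doubling} with $t=\sqrt h$, the right-hand side has expectation at most $C_K\eps_K(h)|\xi|$. As $\varphi(X')-\varphi(X)\le\delta(\xi+\zeta)$, we get
\begin{align*}
\E\pos{\varphi(X')-\varphi(X)}^2&\le\delta(\xi)^2+2\delta(\xi)\,\E[\delta(\xi+\zeta)-\delta(\xi)]+\bar r^2\E|\zeta|^2\\
&\le\delta(\xi)^2+C_K\eps_K(h)|\xi|^2.
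\end{align*}
We conclude by \eqref{eq:iter} and $|\xi|\le\delta(\xi)/r$. If $\sigma$ does not depend on $x$, then $|\zeta|\le Ch|\xi|$, and $\delta(\xi+\zeta)\le(1+C_Kh)\delta(\xi)$ directly.
\end{proof}

\subsection{Regular data}

For regular data, the smoothness of $\delta$ can be replaced by that of $\varphi$. The face-lift creates corners, but we show that they are of size $\sqrt h$ at most.

\begin{proposition}\label{prop:regular}
For regular data and $v_j=v^h(s_j)$, \eqref{eq:viol} holds with $\eta=C_Kh$.
\end{proposition}

\begin{proof}
Write $\varphi_i:=v^h(t_i)$. Let $\varphi$ be bounded by $\Lambda$ and $\Lambda$-Lipschitz, and let $(Y,Z)$ solve the BSDE which defines $S_{t_i,t_{i+1}}\varphi(x)$. The standard a priori estimate for $Y-\varphi(x)$ gives $\E\int|Z|^2ds\le Ch$, so that $\E\int|f|\,ds\le Ch$. With $\Delta W:=W_{t_{i+1}}-W_{t_i}$, we also have $\|X^{t_i,x}_{t_{i+1}}-x-\sigma_{t_i}(x)\Delta W\|_2\le Ch$. Thus
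\begin{equation}\label{eq:gauss}
\big|S_{t_i,t_{i+1}}\varphi(x)-\E\,\varphi(x+\sigma_{t_i}(x)\Delta W)\big|\le Ch.
\end{equation}

1. We first show that $\varphi_i+C|\cdot|^2$ is convex. We use the classical comparison of three trajectories, with a soft minimum in place of the average because $f$ is not convex. Set
\[
\mathfrak m(y^+,y^-):=-\frac1L\log\frac{e^{-Ly^+}+e^{-Ly^-}}2,\qquad\mathfrak d^2:=|x^++x^--2x^0|^2+|x^+-x^-|^4,
\]
and write $\Delta y:=y^+-y^-$, and likewise for the other variables. The weights $\pi^\pm:=\partial_{y^\pm}\mathfrak m$ are positive and sum to $1$, and $|\pi^\pm-\frac12|\le C|\Delta y|$. Moreover $0\le\frac12(y^++y^-)-\mathfrak m\le C|\Delta y|^2$. We claim that
\begin{equation}\label{eq:three}
\varphi_i(x^0)\le\mathfrak m\big(\varphi_i(x^+),\varphi_i(x^-)\big)+A_i\,\mathfrak d\qquad\text{for all }x^0,x^\pm,
\end{equation}
with $A_i\le C$. This is true for $\varphi_N=\hat g$. The face-lift preserves such an inequality, because $\mathfrak d$ is invariant under a common translation, while $\mathfrak m$ is monotone and commutes with the addition of constants.

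Let $(X^\iota,Y^\iota,Z^\iota)$, $\iota\in\{0,+,-\}$, be the solutions on $[t_i,t_{i+1}]$ started from $x^\iota$, with terminal function $\varphi_{i+1}$. Let $\mathfrak d_s$ be the value of $\mathfrak d$ along the three diffusions. Since $|\psi(x^+)+\psi(x^-)-2\psi(x^0)|\le C\mathfrak d$ for $\psi=b_s,\sigma_s$, It\^o's formula and Gronwall's lemma give $\E\mathfrak d_s^2\le(1+Ch)\mathfrak d^2$. The process $\hat Y:=\mathfrak m(Y^+,Y^-)$ has the integrand $\hat Z=\sum\pi^\pm Z^\pm$ and the driver
\[
\sum\pi^\pm f(X^\pm,Y^\pm,Z^\pm)+\frac L2\pi^+\pi^-|\Delta Z|^2.
\]
As $Df$ is $L$-Lipschitz, this is at least
\[
f\Big(\sum\pi^\pm X^\pm,\sum\pi^\pm Y^\pm,\hat Z\Big)-C\big(|\Delta X|^2+|\Delta Y|^2\big)\ \ge\ f(X^0,\hat Y,\hat Z)-C\mathfrak d_s,
\]
where we used $|\Delta Y|\le\Lambda|\Delta X|$. Lemma \ref{lem:stab}, applied to $Y^0$ and $\hat Y$, gives \eqref{eq:three} with $A_i^2=(1+Ch)A_{i+1}^2+Ch$. The claim follows. Taking $x^0=\frac12(x^++x^-)$ gives the announced convexity.

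2. We next show that
\begin{equation}\label{eq:timelip}
\varphi_i(x)-\varphi_{i+1}(x')\le B_i\big(|x-x'|^2+h^2\big)^{1/2},\qquad B_i\le C.
\end{equation}
By \eqref{eq:gauss} and Taylor's formula, $\varphi_{N-1}\le F(\hat g+Ch)=\hat g+Ch$, which settles the case $i=N-1$. To pass from $i+1$ to $i$, shift time so that the equations defining $S_{t_i,t_{i+1}}\varphi_{i+1}(x)$ and $S_{t_{i+1},t_{i+2}}\varphi_{i+2}(x')$ are driven by the same Brownian motion on the same interval. Their coefficients differ by at most $Lh$. The forward components thus satisfy $\E|X_s-X'_s|^2\le(1+Ch)|x-x'|^2+Ch^3$, and Lemma \ref{lem:stab} gives the inequality before the face-lift, with $B_i^2=(1+Ch)B_{i+1}^2+Ch$. It is preserved when $F$ is applied to both functions.

3. Let $\varphi:=\varphi_{i+1}$. By Step 1, it has a non-empty subdifferential $\partial\varphi(x)$ at each point, and $\partial\varphi(x)\subset K$ because $F\varphi=\varphi$. For $p\in\partial\varphi(x)$, the function
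\[
Q(e):=\varphi(x+e)-\varphi(x)-p\cdot e+C|e|^2
\]
is convex and non-negative. By \eqref{eq:timelip}, $S_{t_i,t_{i+1}}\varphi\le\varphi_i\le\varphi+Ch$, so that \eqref{eq:gauss} gives $\E\,Q(\sigma_{t_i}(x)\Delta W)\le Ch$. The density of $\sigma_{t_i}(x)\Delta W$ is at least $ch^{-d/2}$ on the ball of radius $4\sqrt h$. The mean of $Q$ over this ball is therefore at most $Ch$. By convexity, $Q\le Ch$ on the ball of radius $2\sqrt h$, and the subgradients of $Q$ are bounded by $C\sqrt h$ on the ball of radius $\sqrt h$. Chaining this estimate along a segment yields
\begin{equation}\label{eq:osc}
|p'-p|\le C\big(\sqrt h+|x'-x|\big)\qquad\text{for }p\in\partial\varphi(x),\ p'\in\partial\varphi(x').
\end{equation}

4. Return to \eqref{eq:iter}, with $|\xi|\le\sqrt h$. We have $\varphi(X')-\varphi(X)=P\cdot(\xi+\zeta)\le\delta(\xi)+P\cdot\zeta$, where $P\in K$ is an average of subgradients along $[X,X']$. By \eqref{eq:osc}, $\|P-p\|_2\le C\sqrt h$ for $p\in\partial\varphi(x)$. Then \eqref{eq:zeta} gives
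\[
\E[P\cdot\zeta]=p\cdot\E\zeta+\E[(P-p)\cdot\zeta]\le Ch|\xi|,
\]
and so $\E(\delta(\xi)+P\cdot\zeta)^2\le(1+C_Kh)\delta(\xi)^2$. This proves \eqref{eq:viol} for $|\xi|\le\sqrt h$. The general case follows by subdividing $[x,x+\xi]$.
\end{proof}

\section{From discrete to continuous super-solutions}\label{sec:super}

Here $K$ is arbitrary again. Since $u$ and the $v_j$ are bounded, we may assume in the proofs of the uniform error bounds that $h$ is smaller than a constant depending only on $(L,T,d)$. We do so in Sections \ref{sec:shortfall}--\ref{sec:upper}.

\subsection{The squared shortfall}\label{sec:shortfall}

In the spirit of the level-set approach of \cite{BPZ}, we describe $v_j$ by a function of $\xb=(x,y)\in\R^{d+1}$:
\[
V_j(x,y):=\pos{y-v_j(x)}^2,\qquad U_j(x,y):=\sup_{x'\in\R^d}\big(V_j(x',y)-4\Lambda^2|x'-x|^2\big).
\]
The sup-convolution plays the part of the shaking of coefficients in \cite{Krylov}. We have $V_j(x',y)\le2V_j(x,y)+2\Lambda^2|x'-x|^2$. Hence the supremum is attained, and each maximizer $x'$ satisfies
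\begin{equation}\label{eq:supconv}
V_j\le U_j\le2V_j,\qquad2\Lambda^2|x'-x|^2\le U_j(\xb),\qquad V_j(x',y)\le3U_j(\xb).
\end{equation}
Fix $t_\circ\in[0,T]$, $\xb_\circ=(x_\circ,y_\circ)$ with $|y_\circ|\le\Lambda+1$, and $q\in\R^d$ with $|q|\le L\Lambda$. Freeze the coefficients at these values:
\begin{equation}\label{eq:frozen}
B:=\begin{pmatrix}b_{t_\circ}(x_\circ)\\-f_{t_\circ}(x_\circ,y_\circ,q)\end{pmatrix},\qquad
\Sigma:=\begin{pmatrix}\sigma_{t_\circ}(x_\circ)\\q^\top\end{pmatrix},\qquad\Xi_s:=Bs+\Sigma W_s.
\end{equation}
We write $\Xi=(\Xi^x,\Xi^y)$. All constants below are uniform in $(t_\circ,\xb_\circ,q)$.

\begin{lemma}\label{lem:frozen}
For $j<l$ and $\theta:=s_l-s_j$,
\begin{gather}
U_j(\xb)\le(1+C\theta)\,\E U_l(\xb+\Xi_\theta)+C\theta\big(\theta+|s_j-t_\circ|+|\xb-\xb_\circ|^2\big),\label{eq:sub}\\
v_j\ge v_l-C\sqrt\theta.\label{eq:lowtime}
\end{gather}
Moreover, for all $j$ and $\theta\le T$,
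\begin{equation}\label{eq:stat}
\E U_j(\xb+\Xi_\theta)\ge U_j(\xb)-C_1\theta\big(1+U_j(\xb)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $x'$ be a maximizer for $U_j(\xb)$. Realize $\Xi_k$ as $Bk+\Sigma\Delta W_j$, and set $e:=k+|s_j-t_\circ|+|\xb-\xb_\circ|^2+|x'-x|^2$. We use $v_j\ge\Rc_jv_{j+1}$, then \eqref{eq:short} with $a=f_{t_\circ}(x_\circ,y_\circ,q)$, and then the definition of $U_{j+1}$:
\begin{align*}
V_j(x',y)&\le(1+Ck)\,\E V_{j+1}(X^{x'},y+\Xi^y_k)+Cke\\
&\le(1+Ck)\,\E\big[U_{j+1}(\xb+\Xi_k)+4\Lambda^2|X^{x'}-x-\Xi^x_k|^2\big]+Cke.
\end{align*}
The coefficients of $X^{x'}$ differ from those of $\Xi^x$ by at most $C\sqrt e$ in $L^2$, so that $\E|X^{x'}-x-\Xi^x_k|^2\le|x'-x|^2+Cke$. Subtracting $4\Lambda^2|x'-x|^2$ gives
\[
U_j(\xb)\le(1+Ck)\,\E U_{j+1}(\xb+\Xi_k)+Cke.
\]
By \eqref{eq:supconv}, and since $k$ is small, the term $Ck|x'-x|^2$ can be absorbed in the left-hand side. This is \eqref{eq:sub} for $l=j+1$. The general case follows by iteration, since $\Xi$ has independent stationary increments and $\E|\Xi_s|^2\le Cs$.

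For \eqref{eq:lowtime}, take $t_\circ=s_j$, $q=0$ and $\xb=\xb_\circ=(x,v_l(x))$. Then $U_l(\xb+\Xi_\theta)\le C|\Xi_\theta|^2$, so that $V_j(\xb)\le C\theta$.

Finally, by convexity of $V_j$ in $y$,
\[
U_j(\xb+\Xi_\theta)\ge V_j(x',y)+2V_j(x',y)^{1/2}\,\Xi^y_\theta-4\Lambda^2|x'-x-\Xi^x_\theta|^2.
\]
Taking expectations and using \eqref{eq:supconv} gives \eqref{eq:stat}.
\end{proof}

\subsection{A classical super-solution}

The inequalities \eqref{eq:sub} are linear in $U$, so that they can be averaged. The kernel of Lemma \ref{lem:kernel} turns their average into a differential inequality with no truncation error.

\begin{proposition}\label{prop:smooth}
Let $\tau\in\{h,k\}$ and $I:=T/\tau$, and let $\varphi_i$ be the value of the scheme at time $i\tau$. There is a smooth function $w$ on $[0,T]\times\R^d$, with $|w|\le\Lambda+1$ and $|Dw|\le\Lambda$, such that
\begin{gather}
\partial_tw+\Lc w+f(\cdot,w,\sigma^\top Dw)\le0,\qquad w(T)\ge\hat g,\label{eq:wsuper}\\
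w(t)\le\varphi_i+C\sqrt\tau\qquad\text{if }0\le i\le I\text{ and }|t-i\tau|\le\tau,\label{eq:wclose}\\
w(t,x+\xi)-w(t,x)\le\sup_{i,x'}\big(\varphi_i(x'+\xi)-\varphi_i(x')\big)\qquad\text{for all }t,x,\xi.\label{eq:wgrad}
\end{gather}
\end{proposition}

\begin{proof}
1. For $i\in\Z$, let $i^*:=(i\vee0)\wedge I$, let $U_{[i]}$ be the function $U$ at time $i^*\tau$, and set $\tilde U_i:=U_{[i]}+C_1\tau(i-i^*)$. Using \eqref{eq:sub} for $0\le i<I$, and \eqref{eq:stat} otherwise, we obtain for all $i\in\Z$
\begin{equation}\label{eq:allZ}
\E\tilde U_{i+1}(\xb+\Xi_\tau)-\tilde U_i(\xb)\ge-C\tau\big(U_{[i]}(\xb)+\tau+|i\tau-t_\circ|+|\xb-\xb_\circ|^2\big).
\end{equation}
Let $G$ be given by Lemma \ref{lem:kernel}, for a bound $M=C$ which covers all the pairs $(\sqrt\tau B,\Sigma)$ arising from \eqref{eq:frozen}. Define
\[
\Phi(t,\xb):=\sum_{i\in\Z}\int_{\R^{d+1}}G(i-t/\tau,\zeta)\,\tilde U_i(\xb+\sqrt\tau\zeta)\,d\zeta.
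\]
This function does not depend on $(t_\circ,\xb_\circ,q)$. The decay of $G$ implies that
\begin{equation}\label{eq:mom}
\sup_{s\in\R}\ \sum_i\int G(i-s,\zeta)\big(1+|i-s|+|\zeta|^2\big)d\zeta\le C.
\end{equation}
The derivatives of $G$ have the same decay, and $|\tilde U_i(\xb)|\le C(1+|y|^2+|i|)$. Hence $\Phi$ is smooth, and its derivatives may be put on $G$. For $t\in[0,T]$ we have $|i-i^*|\le|i-t/\tau|$, so that replacing $\tilde U_i$ by $U_{[i]}$ changes $\Phi$ by at most $C\tau$.

2. Let $\mathcal A:=\partial_t+B\cdot D_\xb+\frac12\Tr(\Sigma\Sigma^\top D^2_\xb)$, and let $H$ be associated with $(\sqrt\tau B,\Sigma)$ by Lemma \ref{lem:kernel}. We apply \eqref{eq:kernel}, and then shift $i$ and $\zeta$, to get
\[
\tau\mathcal A\Phi(t_\circ,\xb_\circ)=\sum_i\int H(i-t_\circ/\tau,\zeta)\Big(\E\tilde U_{i+1}(\xb_\circ+\sqrt\tau\zeta+\Xi_\tau)-\tilde U_i(\xb_\circ+\sqrt\tau\zeta)\Big)d\zeta.
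\]
Since $0\le H\le2G$, it follows from \eqref{eq:allZ} and \eqref{eq:mom} that
\begin{equation}\label{eq:APhi}
\mathcal A\Phi(t_\circ,\xb_\circ)\ge-C_2\big(|\Phi(t_\circ,\xb_\circ)|+\tau\big).
\end{equation}

3. Each $\tilde U_i$ is convex, non-decreasing and unbounded in $y$, and $G>0$. Hence $\partial_y\Phi>0$. If $0\le i\le I$ and $|t-i\tau|\le\tau$, keeping only the index $i$ and the region $|\zeta|\le1$ gives
\begin{equation}\label{eq:Philow}
\Phi(t,x,y)\ge c\pos{y-\varphi_i(x)-2\Lambda\sqrt\tau}^2-C\tau.
\end{equation}
On the other hand, \eqref{eq:supconv} and \eqref{eq:lowtime} give
\[
U_{[i]}\big((x,-\Lambda)+\sqrt\tau\zeta\big)\le2\tau|\zeta|^2,\qquad U_{[i]}\big((x,\hat g(x))+\sqrt\tau\zeta\big)\le C\tau\big(|i-I|+|\zeta|^2\big).
\]
Thus $\Phi(t,x,-\Lambda)$ and $\Phi(T,x,\hat g(x))$ are at most $C_3\tau$. Set $\kappa(t):=(C_3+1)e^{C_2(T-t)}-1\ge C_3$. The equation
\begin{equation}\label{eq:level}
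\Phi(t,x,w(t,x))=\kappa(t)\,\tau
\end{equation}
then defines a unique function $w$, which is smooth by the implicit function theorem. It satisfies $w\ge-\Lambda$ and $w(T)\ge\hat g$. By \eqref{eq:Philow} it satisfies \eqref{eq:wclose}, and so $w\le\Lambda+1$ since $h$ is small.

If $\gamma$ denotes the right-hand side of \eqref{eq:wgrad}, then $V(x+\xi,y+\gamma)\ge V(x,y)$ at each time $i\tau$. This inequality passes to $\tilde U_i$ and to $\Phi$, and \eqref{eq:wgrad} follows. In particular $|Dw|\le\Lambda$.

4. Given $(t_\circ,x_\circ)$, we may therefore choose $y_\circ=w(t_\circ,x_\circ)$ and $q=(\sigma^\top Dw)(t_\circ,x_\circ)$ in \eqref{eq:frozen}. Apply $\partial_t+\Lc$ to \eqref{eq:level}. At this point, the chain rule gives
\[
\kappa'\tau=\mathcal A\Phi+\partial_y\Phi\,\big(\partial_tw+\Lc w+f(\cdot,w,\sigma^\top Dw)\big).
\]
By \eqref{eq:APhi}, $\mathcal A\Phi\ge-C_2(\kappa+1)\tau=\kappa'\tau$. Since $\partial_y\Phi>0$, this proves \eqref{eq:wsuper}.
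\end{proof}

\subsection{The upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)--(c)]
The inequality $v^h\le u$ follows from \eqref{eq:usuper} by backward induction. For the other direction, let $w$ be smooth and bounded, with $Dw\in K$, and let it satisfy \eqref{eq:wsuper}. By It\^o's formula, $(w,\sigma^\top Dw)(\cdot,X)$, with a final downward jump to $g(X_T)$, is a super-solution of \eqref{eq:bsde}--\eqref{eq:constraint}. Hence $u\le w$ by minimality.

Take first $\tau=h$ in Proposition \ref{prop:smooth}. Then $F\varphi_i=\varphi_i$, so that $Dw\in K$ by \eqref{eq:wgrad}. With \eqref{eq:wclose} and \eqref{eq:lowtime}, we obtain for both schemes
\begin{equation}\label{eq:up1}
u(s_j)\le v_j+C\sqrt h.
\end{equation}

Take now $\tau=k$, and assume \eqref{eq:viol}. Then $Dw\in(1+\eta)K$. Let $\lambda:=(1+\eta)^{-1}$ and
\[
\tilde w:=\lambda w+a(t),\qquad a(t):=C'\eta\,e^{(L+1)(T-t)}.
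\]
For $|y|\le\Lambda+1$ and $|z|\le L\Lambda$, we have $f(\cdot,\lambda y+a,\lambda z)\le\lambda f(\cdot,y,z)+La+C\eta$. Hence $\tilde w$ satisfies \eqref{eq:wsuper} if $C'$ is large enough in terms of $(L,T,d)$. Since $D\tilde w\in K$, we get $u\le\tilde w\le w+C\eta$, and so
\begin{equation}\label{eq:up2}
u(s_j)\le v_j+C(\eta+\sqrt k).
\end{equation}

For $v_j=v^h(s_j)$, the integer $m$ is arbitrary and $v^h$ is continuous in time on each $(t_i,t_{i+1}]$. Letting $m\to\infty$, \eqref{eq:up1} gives (a). Likewise, \eqref{eq:up2} and Propositions \ref{prop:violation} and \ref{prop:regular} give (b) and (c).
\end{proof}

\subsection{The Euler scheme}\label{sec:euler}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
1. In view of \eqref{eq:up1}, \eqref{eq:up2} and Proposition \ref{prop:violation}, part (a) follows once we know that
\begin{equation}\label{eq:rev}
\bar v_j\le u(s_j)+C\sqrt k.
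\end{equation}
Without constraint, such a bound rests on the path regularity of $Z$ due to Zhang \cite{Zhang}. We use the underlying energy estimate, Lemma \ref{lem:energy}, in a form which survives the face-lift.

Let $\psi$ be bounded by $\Lambda$ and $\Lambda$-Lipschitz. Since $\bar X^{x'}$ has a density, we can set $P:=D\psi(\bar X^{x'})$ and $\Vc_j\psi(x'):=\E|P-\E P|^2$. Let $\bar f$ be the value of the driver in $\bar S_j\psi(x')$. On $[s_j,s_{j+1}]$, the process
\begin{equation}\label{eq:interp}
\hat Y_s:=\E_s[\psi(\bar X^{x'})]+(s_{j+1}-s)\bar f
\end{equation}
starts from $\bar S_j\psi(x')$ and has the integrand $\hat Z_s=\sigma_{s_j}(x')^\top\E_s[P]$. The $z$-argument of $\bar f$ is $\sigma_{s_j}(x')^\top\E P$. Therefore
\[
\E\big|\bar f-f_s(X^{s_j,x}_s,\hat Y_s,\hat Z_s)\big|^2\le C\big(k+|x-x'|^2+\Vc_j\psi(x')\big).
\]
By Lemma \ref{lem:stab} and \eqref{eq:usuper},
\begin{multline}\label{eq:eulerstep}
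\pos{\bar S_j\psi(x')-u(s_j,x)}^2\le(1+Ck)\,\E\pos{\psi(\bar X^{x'})-u(s_{j+1},X^{s_j,x}_{s_{j+1}})}^2\\
+C_4k\big(k+|x-x'|^2+\Vc_j\psi(x')\big).
\end{multline}

Say that $\psi$ has the property $\mathsf P(j,A)$ if, for a.e.\ $x'$ and all $x$,
\[
\pos{\psi(x')-u(s_j,x)}^2+2C_4k\,|D\psi(x')|^2\le A\big(|x-x'|^2+k\big).
\]
The function $\hat g$ has $\mathsf P(n,C)$. Add to \eqref{eq:eulerstep} the inequality of Lemma \ref{lem:energy}, multiplied by $2C_4k$. The terms in $\Vc_j\psi$ cancel. Since $\E|X^{s_j,x}_{s_{j+1}}-\bar X^{x'}|^2\le(1+Ck)|x-x'|^2+Ck^2$, we see that $\mathsf P(j+1,A)$ for $\psi$ implies $\mathsf P(j,(1+Ck)A+Ck)$ for $\bar S_j\psi$.

For a finite set $E\ni0$, let $F_E\psi:=\max_{\xi\in E}(\psi(\cdot+\xi)-\delta(\xi))$. At a.e.\ $x'$, a maximizer $\xi$ satisfies $DF_E\psi(x')=D\psi(x'+\xi)$. Because $Fu=u$, it also satisfies
\[
F_E\psi(x')-u(s_j,x)\le\psi(x'+\xi)-u(s_j,x+\xi).
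\]
Thus $F_E$ preserves $\mathsf P(j,A)$. Consider the scheme which uses $F_{E_i}$ in place of $F$ at time $t_i$. The bound $\Lambda$ of Lemma \ref{lem:step} holds for it with the same proof. Taking $x=x'$ shows that it satisfies \eqref{eq:rev}, with $C$ independent of the sets $E_i$. Now let $E_{N-1},\dots,E_0$ increase to $\mathbb Q^d$, one after the other and in this order. The operators $\bar S_j$ and $F_E$ are continuous under bounded pointwise convergence, so that \eqref{eq:rev} follows.

2. We turn to (b), and write $\eps:=\eps_K(h)$, so that $\sqrt k\le h\le C\eps$. The forward error $\mathfrak e:=\max_j|X_{s_j}-\bar X_j|$ satisfies $\|\mathfrak e\|_2\le C\sqrt k$. Together with (a), this gives the bound on $Y$.

Define $(\hat Y,\hat Z)$ on each $[s_j,s_{j+1})$ by \eqref{eq:interp}, with $\psi=\bar v_{j+1}$ and $x'=\bar X_j$, and set $\hat Y_T:=\bar Y_n$. Both $\hat Y$ and $u(\cdot,X)$ are bounded and have bounded integrands. Their finite variation parts are non-increasing up to a bounded drift, and so have total variation bounded by $C_K$ in $L^2$. By (a) and the regularity of $u$, the difference $D:=u(\cdot,X)-\hat Y$ satisfies $|D_s|\le C_K(\eps+\E_s\mathfrak e)$. Doob's inequality gives $\|\sup|D|\|_2\le C_K\eps$. By It\^o's formula for $D^2$ and the Cauchy--Schwarz inequality,
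\[
\E\int_0^T|Z_s-\hat Z_s|^2ds\le\E D_T^2+C_K\big\|\sup|D|\big\|_2\le C_K\eps.
\]
Finally, $\E|\hat Z_s-\bar Z_j|^2\le C\,\E\Vc_j\bar v_{j+1}(\bar X_j)$ on $[s_j,s_{j+1})$. The right-hand side is always bounded. If $m$ does not divide $j$, then $\bar X_j$ has a density and Lemma \ref{lem:energy} gives
\[
\tfrac12\E\Vc_j\bar v_{j+1}(\bar X_j)\le\E|D\bar v_{j+1}(\bar X_{j+1})|^2-\E|D\bar v_j(\bar X_j)|^2+Ck.
\]
The sum of these terms over each $[t_i,t_{i+1})$ is therefore bounded by $C$. Hence
\[
\sum_j\E\int_{s_j}^{s_{j+1}}|\hat Z_s-\bar Z_j|^2ds\le CNk\le Ch.\qedhere
\]
\end{proof}

\section{Optimality of the rates}\label{sec:lower}

We prove Theorem \ref{thm:main}(d) by three examples. In each of them $b=0$ and $f$ does not depend on $(y,z)$. The data lie in $\Dc_L$ for some $L$ independent of $h$. In this section all constants may depend on $K$, $h$ is small, and $\beta$ is a real Brownian motion.

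\subsection{The origin on the boundary}

If $0\in\partial K$, there is a unit vector $e$ with $\delta(e)=0$. Then $F\varphi=\sup\varphi$ whenever $\varphi$ is a periodic function of $e\cdot x$. Take $\sigma=I$, $g=0$ and $f(x)=-\operatorname{dist}(e\cdot x,\Z)$. Each $v^h(t_i)$ is constant, and
\[
v^h(0)=-N\inf_{a\in\R}\int_0^h\E\operatorname{dist}(a+\beta_s,\Z)\,ds.
\]
For $a=0$, the integrand is at most $\sqrt s$. For any $a$, it is at least $\frac12\E\operatorname{dist}(\beta_s-\beta'_s,\Z)\ge c\sqrt s$, where $\beta'$ is an independent copy of $\beta$. Thus $-T\sqrt h\le v^h(0)\le-c\sqrt h$. Since $u\ge v^{h'}$ for every mesh $h'$, we have $u(0)\ge0$. Hence $u(0)-v^h(0)\ge c\sqrt h$.

\subsection{The order one cannot be exceeded}\label{sec:orderone}

Let $0\in\inte K$, and let $e$ minimize $\delta$ on the unit sphere, with $r:=\delta(e)$. Every $r$-Lipschitz function is invariant under $F$. All functions below depend only on $e\cdot x$, which we denote by $x\in\R$. For $a:=\theta h$, with $\theta>0$ to be chosen, set
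\[
w(t,x):=\alpha(t)\sin x,\qquad\alpha(t):=r+a(1-t/T).
\]
Take $\sigma=I$, $g=w(T)$ and $f=-\partial_tw-\frac12w''$. These data are regular, and $\hat g=g$. If $P$ is the heat semigroup, then $S_{t,s}(w(s)+\varphi)=w(t)+P_{s-t}\varphi$.

\medskip
1. We bound $D:=u-w$ from below. By \eqref{eq:usuper}, $D(t)\ge P_{s-t}D(s)$ and $D\ge0$. Since $u(t,x)\ge u(t,x_+)-rx_-$, we also have
\[
D(t,x)\ge D(t,x_+)+\tfrac a2x_--C(x_-)^3\qquad\text{for }t\le T/2.
\]
Apply these inequalities alternately, on a uniform grid of $[0,T/2]$, along the chain $\xi_0=0$, $\xi_{l+1}=(\xi_l)_++\Delta\beta_l$. Here $\sum_l(\xi_l)_-$ is the maximum of $-\beta$ over the grid, and $(\xi_{l+1})_-\le|\Delta\beta_l|$. When the mesh of this grid tends to $0$, the cubic terms vanish and we obtain
\begin{equation}\label{eq:ulow}
u(0,0)-w(0,0)\ge\frac a2\,\E\max_{[0,T/2]}(-\beta)=\frac a2\sqrt{T/\pi}.
\end{equation}

2. We bound $v^h-w$ from above. Let $\ell:=4/\sqrt r$, $\chi(y):=2(2\ell-|y+\ell|)_+$ and
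\[
\nu(x):=a^{3/2}\sum_{l\in\Z}\chi\big((-1)^l(x-l\pi)/\sqrt a\big).
\]
For small $a$, $|\nu'|\le2a$, and $\nu'=-2a(-1)^l$ within distance $\ell\sqrt a$ of $l\pi$. Outside these intervals, $|\cos x|\le1-\ell^2a/4$, so that $|w'|\le r-3a$. In both regions,
\begin{equation}\label{eq:slack}
|w'+\nu'|\le r-a.
\end{equation}
The heat kernel $p_t$ satisfies
\[
\sum_{l=1}^N\big(p_{lh}(y)+|p'_{lh}(y)|\big)\le Ch^{-1}e^{-y^2/4T}.
\]
For the derivative, this is because $t\mapsto|y|t^{-3/2}e^{-y^2/4t}$ is unimodal, is bounded by $C/t$, and has an integral over $(0,\infty)$ bounded independently of $y$. The mass of $\nu$ over a period is at most $Ca^2$. Hence
\[
\sum_{l=1}^N\big(P_{lh}\nu+|(P_{lh}\nu)'|\big)\le Ca^2/h=C\theta a.
\]
If $C\theta\le1$, \eqref{eq:slack} shows that $\psi_i:=w(t_i)+\sum_{l=0}^{N-i}P_{lh}\nu$ is $r$-Lipschitz. Moreover $\psi_N\ge g$ and $\psi_i=S_{t_i,t_{i+1}}\psi_{i+1}+\nu$, with $\nu\ge0$. By induction $v^h(t_i)\le\psi_i$, and so
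\[
v^h(0,0)-w(0,0)\le Ca^{3/2}+C\theta a.
\]
For a small fixed $\theta$, comparison with \eqref{eq:ulow} gives $u(0,0)-v^h(0,0)\ge ch$.

\subsection{The modulus of smoothness is attained}

Let $0\in\inte K$ and $\bar r:=\max_K|\cdot|$. We construct data such that
\begin{equation}\label{eq:rholow}
\|u-v^h\|_\infty\ge c\rho_K(\sqrt h)-Ch.
\end{equation}
A convex combination of this bound and that of Section \ref{sec:orderone} then completes the proof of Theorem \ref{thm:main}(d). The mechanism is as follows: a chord of $K$ close to $\partial K$ makes it cheap to change the volatility, and the scheme misses the gain from doing so between two grid points.

Fix $\theta\in(0,1)$, to be chosen. By Lemma \ref{lem:doubling}, it suffices to prove \eqref{eq:rholow} with $\rho_K(\theta\sqrt h)$ in place of $\rho_K(\sqrt h)$, and we may assume that this number is positive. Let $(e,\zeta)$ attain the supremum which defines it. Choose points $p\pm\mu\in K$ such that $\delta(e\pm\zeta)=(p\pm\mu)\cdot(e\pm\zeta)$. Set $\gamma:=\delta(e)-p\cdot e$ and $A:=|\mu|\sqrt h$. Then $\rho_K(\theta\sqrt h)=2\mu\cdot\zeta-2\gamma$ and $(p\pm\mu)\cdot e\le\delta(e)$, so that
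\begin{equation}\label{eq:chord}
|\mu\cdot e|\le\gamma\le\theta A,\qquad\rho_K(\theta\sqrt h)\le2\theta A.
\end{equation}
Let $M:=16\bar r+2$ and $\varsigma(y):=\frac12(3-\cos y)\in[1,2]$. Take
\[
f=0,\quad\sigma(x)=\varsigma(e\cdot x)I,\quad g=(-M)\vee g_0\wedge M,\quad g_0(x):=p\cdot x+A\cos(\mu\cdot x/A).
\]
Since $Dg_0\in K$ and $0\in K$, we have $\hat g=g$. The operator $S_{t,t+s}$ is linear and does not depend on $t$; we denote it by $Q_s$. For $s\le h$ and $|p\cdot x|\le M/2$,
\begin{equation}\label{eq:Qs}
Q_sg(x)=p\cdot x+A\,e^{-\varsigma(e\cdot x)^2s/2h}\cos(\mu\cdot x/A)+O(h).
\end{equation}
Indeed, $|g-g_0|(X_s)\le(\bar r|X_s-x|-1)_+\le\bar r^2|X_s-x|^2$, while $g_0$ is $\bar r$-Lipschitz and $\|X_s-x-\sigma(x)W_s\|_2\le Ch$. The same argument gives the inequality $\le$ in \eqref{eq:Qs} whenever $p\cdot x\ge-M/2$. If $p\cdot x<-M/2$, then $Q_sg(x)\le g(x)+C\sqrt h\le0$. Since $\delta(\xi)\ge(p\cdot\xi)_+$, we deduce that
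\begin{equation}\label{eq:vup}
v^h(T-h,0)=\sup_\xi\big(Q_hg(\xi)-\delta(\xi)\big)\le Ae^{-1/2}+Ch.
\end{equation}

On the other hand, \eqref{eq:usuper} gives $u(T-\frac h2,x)\ge Q_{h/2}g(x+\lambda e)-\lambda\delta(e)$ for $\lambda\ge0$. We can choose $\lambda\in[0,2\pi]$ so that $\varsigma(e\cdot x+\lambda)$ equals $1$, or so that it equals $2$. For $|x|\le1$, \eqref{eq:chord} and \eqref{eq:Qs} then give
\[
u(T-\tfrac h2,x)\ge p\cdot x+A\,\psi(\mu\cdot x/A)-4\pi\theta A-Ch,
\]
where
\[
\psi:=\max\big(e^{-1/4}\cos,\ e^{-1}\cos\big)=e^{-1/4}\cos+(e^{-1/4}-e^{-1})(\cos)_-.
\]
Since $u$ is bounded, this extends to all $x$ after subtracting $C|x|^2$ from the right-hand side. Apply $Q_{h/2}$ at $x=0$, where $\sigma=I$. As in \eqref{eq:Qs}, the diffusion may be replaced by $W_{h/2}$ at a cost $Ch$, so that
\[
u(T-h,0)\ge A\,\E\psi(\beta_{1/2})-4\pi\theta A-Ch=A\big(e^{-1/2}+c_0-4\pi\theta\big)-Ch,
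\]
with $c_0:=(e^{-1/4}-e^{-1})\E(\cos\beta_{1/2})_->0$. Choose $\theta:=c_0/8\pi$. By \eqref{eq:vup} and \eqref{eq:chord},
\[
(u-v^h)(T-h,0)\ge\tfrac12c_0A-Ch\ge c\rho_K(\theta\sqrt h)-Ch,
\]
as required.\qed

\section{Comments and possible extensions}\label{sec:ext}

\subsection{Ellipticity and time regularity}

The size of $\sigma^{-1}$ plays no role in the constants of Theorem \ref{thm:main}(a)--(b) and Theorem \ref{thm:euler}(a). It is used in Step 3 of Proposition \ref{prop:regular}.

Some regularity in time is needed for Theorem \ref{thm:main}(a). Take $d=1$, $K=\{0\}$, $b=g=0$, $\sigma=1$ and $f_t(x)=\sin(2\pi t/h)\sin x$. Then $v^h(0)=O(h)$, whereas $u(0)\ge\lim_{h'\to0}v^{h'}(0)=2T/\pi$.

\subsection{Questions left open}

Theorem \ref{thm:main}(d) is a worst-case statement. When $0\in\inte K$, our extremal data depend on $h$, and the term $\rho_K(\sqrt h)$ is exhibited at time $T-h$. For a polytope and a fixed piecewise smooth payoff, the error at time $0$ may be smaller. We do not claim that the bound on $Z$ in Theorem \ref{thm:euler}(b) is optimal. The time-dependent constraint sets of \cite{BEM} and non-uniform grids are not covered: the kernel of Proposition \ref{prop:smooth} is tied to a uniform grid, and it averages over earlier as well as later times. Finally, we have not discussed the numerical evaluation of the expectations and of $F$, for which we refer to \cite{KLW}.

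\appendix
\section{Auxiliary results}

The first two lemmas are standard; for the second, compare with \cite{Lin}.

\begin{lemma}\label{lem:stab}
Let $X$ be progressively measurable, and let $(Y^\iota,Z^\iota,e^\iota)$, $\iota=1,2$, be square integrable and satisfy
\[
dY^\iota_r=-\big(f_r(X_r,Y^\iota_r,Z^\iota_r)+e^\iota_r\big)dr+Z^\iota_r\cdot dW_r\qquad\text{on }[t,s].
\]
Then
\[
\pos{Y^1_t-Y^2_t}^2\le\big(1+C(s-t)\big)\E_t\pos{Y^1_s-Y^2_s}^2+C\,\E_t\int_t^s\pos{e^1_r-e^2_r}^2dr.
\]
\end{lemma}

\begin{proof}
Let $(Y,Z,e)$ denote the differences. On $\{Y>0\}$, the drift of $(Y_+)^2$ is at least $|Z|^2-2Y(LY+L|Z|+e_+)\ge-(L+1)^2Y^2-(e_+)^2$. It vanishes elsewhere. Multiply by $\exp((L+1)^2(r-t))$ and integrate.
\end{proof}

\begin{lemma}\label{lem:doubling}
Let $\bar r:=\max_K|\cdot|$. For $s\ge0$ and $t>0$,
\[
\rho_K(s)\le2(1+2s/t)^2\rho_K(t)+4\bar rs^2.
\]
\end{lemma}

\begin{proof}
If $s\ge\frac12$, then $\rho_K(s)\le2\bar rs\le4\bar rs^2$. Let $0<s<\frac12$, $|\xi|=1$, $|\zeta|\le s$ and $J:=\lceil2s/t\rceil$. The second difference of $\delta$ at $\xi$ with step $\zeta$ is the sum, over $|l|<J$, of $J-|l|$ times the second difference at $\xi+l\zeta/J$ with step $\zeta/J$. These points have norm in $[\frac12,\frac32]$, and $|\zeta/J|\le t/2$. By homogeneity, each of these second differences is at most $\frac32\rho_K(t)$. The weights sum to $J^2$.
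\end{proof}

The next lemma builds on the classical fact that Riemann sums of band-limited functions are exact. Its point is that a single kernel $G$ serves for all the frozen generators, with $H$ non-negative.

\begin{lemma}\label{lem:kernel}
Let $M>0$ and $\varpi(s,\zeta):=(1+|(s,\zeta)|)^{-d-5}$ on $\R\times\R^{d+1}$. There is a smooth function $G$, depending only on $(M,d)$, such that $\inf G/\varpi>0$, $\sup|D^\alpha G|/\varpi<\infty$ for every multi-index $\alpha$, including $0$, and the following holds. For all $\beta\in\R^{d+1}$ and $\Sigma\in\R^{(d+1)\times d}$ with $|\beta|+|\Sigma|\le M$, there is a function $H$ with $0\le H\le2G$ and
\begin{equation}\label{eq:kernel}
\E H(s-1,\zeta-\beta-\Sigma\mathcal N)-H(s,\zeta)=\Big(-\partial_s-\beta\cdot D_\zeta+\tfrac12\Tr(\Sigma\Sigma^\top D_\zeta^2)\Big)G(s,\zeta),
\end{equation}
where $\mathcal N$ is a standard Gaussian vector in $\R^d$.
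\end{lemma}

\begin{proof}
Set $\mathfrak a(\omega,\xi):=-\mathrm i\omega-\mathrm i\beta\cdot\xi-\frac12|\Sigma^\top\xi|^2$. After Fourier transform, \eqref{eq:kernel} reads $(e^{\mathfrak a}-1)\widehat H=\mathfrak a\,\widehat G$. The function $\gamma(z):=z/(e^z-1)$ is holomorphic for $|z|<2\pi$, and $\gamma(0)=1$.

Let $\chi\ge0$ be a non-zero Schwartz function whose Fourier transform is supported in the unit ball. For instance, take the squared modulus of the inverse transform of a smooth bump with small support. For large $\ell$, define $\chi_\ell$ by $\widehat{\chi_\ell}:=\gamma(\mathfrak a(\cdot/\ell))\widehat\chi$. It is real, since $\mathfrak a(-\,\cdot)=\bar{\mathfrak a}$. As $\ell\to\infty$, it tends to $\chi$ in the Schwartz space, uniformly in $(\beta,\Sigma)$. The pair $(\chi(\cdot/\ell),\chi_\ell(\cdot/\ell))$ satisfies \eqref{eq:kernel}. By superposition of translates, so does
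\[
G:=(\chi*\varpi)(\cdot/\ell),\qquad H:=(\chi_\ell*\varpi)(\cdot/\ell).
\]
For $w,w'\in\R^{d+2}$,
\[
(1+|w'|)^{-d-5}\le\frac{\varpi(w-w')}{\varpi(w)}\le(1+|w'|)^{d+5}.
\]
This gives the stated bounds on $G$. It also shows that $\chi*\varpi\ge c\varpi$, with $c$ independent of $\ell$, and that
\[
|(\chi_\ell-\chi)*\varpi|\le\varpi\int|\chi_\ell-\chi|(w')\,(1+|w'|)^{d+5}dw'.
\]
Hence $|H-G|\le G$ once $\ell$ is large enough in terms of $(M,d)$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\psi$ be bounded and $\Lambda$-Lipschitz. For a.e.\ $x$, with $P:=D\psi(\bar X^x)$ and $\Vc:=\E|P-\E P|^2$,
\[
|D\bar S_j\psi(x)|^2+\tfrac12\Vc\le\E|P|^2+Ck.
\]
\end{lemma}

\begin{proof}
Let $x$ be a point of differentiability of $b_{s_j}$, $\sigma_{s_j}$ and $\bar S_j\psi$. Then $J:=D_x\bar X^x=I+kDb_{s_j}+\sum_lD\sigma^{\cdot l}_{s_j}\Delta W^l_j$. Set $y:=\E\psi(\bar X^x)$ and $z:=k^{-1}\E[\psi(\bar X^x)\Delta W_j]$. Since $\bar X^x$ has a density, dominated convergence gives $Dy=\E[J^\top P]$ and $kDz^l=\E[J^\top P\Delta W^l_j]$. As $|\E[P\Delta W^l_j]|\le\sqrt{k\Vc}$,
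\[
|Dy-\E P|+k|Dz|\le C\big(k+\sqrt{k\Vc}\big).
\]
Since $f$ is Lipschitz, the same bound holds for $|D\bar S_j\psi-\E P|$. Both $\E P$ and $\Vc$ are bounded, so that $|D\bar S_j\psi|^2\le|\E P|^2+\frac12\Vc+Ck$. It remains to use $|\E P|^2=\E|P|^2-\Vc$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BPZ} O. Bokanowski, A. Picarelli and H. Zidani. State-constrained stochastic optimal control problems via reachability approach. \emph{SIAM J. Control Optim.} 54 (2016).
\bibitem{BEM} B. Bouchard, R. Elie and L. Moreau. Regularity of BSDEs with a convex constraint on the gains-process. \emph{Bernoulli} 24 (2018), 1613--1635. arXiv:1409.5369.
\bibitem{BT} B. Bouchard and N. Touzi. Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations. \emph{Stochastic Process. Appl.} 111 (2004), 175--206.
\bibitem{BCS} M. Broadie, J. Cvitani\'c and H. M. Soner. Optimal replication of contingent claims under portfolio constraints. \emph{Rev. Financ. Stud.} 11 (1998), 59--79.
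\bibitem{CEK} J.-F. Chassagneux, R. Elie and I. Kharroubi. When terminal facelift enforces Delta constraints. \emph{Finance Stoch.} 19 (2015). arXiv:1307.6020.
\bibitem{CKS} J. Cvitani\'c, I. Karatzas and H. M. Soner. Backward stochastic differential equations with constraints on the gains-process. \emph{Ann. Probab.} 26 (1998), 1522--1551.
\bibitem{JPR} E. R. Jakobsen, A. Picarelli and C. Reisinger. Improved order 1/4 convergence for piecewise constant policy approximation of stochastic control problems. \emph{Electron. Commun. Probab.} 24 (2019). arXiv:1901.01193.
\bibitem{KLP} I. Kharroubi, N. Langren\'e and H. Pham. Discrete time approximation of fully nonlinear HJB equations via BSDEs with nonpositive jumps. \emph{Ann. Appl. Probab.} 25 (2015). arXiv:1311.4505.
\bibitem{KLW} I. Kharroubi, T. Lim and X. Warin. Discretization and machine learning approximation of BSDEs with a constraint on the gains-process. \emph{Monte Carlo Methods Appl.} 27 (2021). arXiv:2002.02675.
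\bibitem{Krylov} N. V. Krylov. Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies. \emph{Electron. J. Probab.} 4 (1999), no.~2.
\bibitem{Lin} J. Lindenstrauss. On the modulus of smoothness and divergent series in Banach spaces. \emph{Michigan Math. J.} 10 (1963), 241--252.
\bibitem{Peng} S. Peng. Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type. \emph{Probab. Theory Related Fields} 113 (1999), 473--499.
\bibitem{Pisier} G. Pisier. Martingales with values in uniformly convex spaces. \emph{Israel J. Math.} 20 (1975), 326--350.
\bibitem{Zhang} J. Zhang. A numerical scheme for BSDEs. \emph{Ann. Appl. Probab.} 14 (2004), 459--488.
\end{thebibliography}

\end{document}
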